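\documentclass[a4paper,cleveref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{xspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DWRP}{\textsc{DWRP}\xspace}
\newcommand{\FPT}{\textsf{FPT}\xspace}
\newcommand{\XP}{\textsf{XP}\xspace}
\newcommand{\Wh}{\mbox{\textsf{W[1]}-hard}\xspace}
\Crefname{claim}{Claim}{Claims}

\title{Directed Waypoint Routing Parameterized by Vertex Integrity:
An Elementary Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Fixed parameter tractability}
\keywords{Directed TSP, waypoint routing, vertex integrity, sensitivity}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Directed Waypoint Routing Problem} (\DWRP) asks for a cheapest
closed walk that passes through prescribed vertices of a directed graph and
respects the capacities of its edges. Bla\v{z}ej, Feldmann, Fioravantes,
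Rz\k{a}\.{z}ewski, and Such\'y [ISAAC 2025] solved it in
$k^{O(k^6)}\cdot n\log^2 n\,(\log n+\log U)$ time, where $k$ is the vertex
integrity and $U$ is the largest weight. Their proof analyzes the structure of
an optimal walk and then invokes an algorithm for $N$-fold integer programming.

We give a short proof that needs neither of these steps. We start with the
zero circulation, impose the connectivity requirements one by one, and show
that each of them moves the optimum only slightly. The proof is
self-contained, and the resulting algorithm is faster: it performs
$k^{O(k^4)}\cdot n\log n$ arithmetic operations, whatever the weights and
capacities are.
\end{abstract}

\section{Introduction}

In the \textsc{Directed Traveling Salesman Problem} (\textsc{DTSP}) one looks
for a cheapest closed walk through all vertices of an edge-weighted directed
graph, with repeated visits allowed. The \textsc{Directed Waypoint Routing
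Problem} (\DWRP)~\cite{AmiriFJS18} is more general in two ways. Only some
vertices, the \emph{waypoints}, have to be visited, and every edge has a
\emph{capacity} that limits how often the walk may use it.

Let us recall what is known about structural parameters. On undirected graphs,
waypoint routing is \FPT with respect to (w.r.t.)
treewidth~\cite{SchierreichS22}. Directions make it harder, as already
\textsc{DTSP} is \Wh w.r.t.\ pathwidth~\cite{MarxSS16}. Bla\v{z}ej et
al.~\cite{BlazejFFRS25} charted the parameters of the underlying undirected
graph. They showed that \DWRP is in \XP w.r.t.\ treewidth, \Wh w.r.t.\ distance
to constant treedepth, and \FPT w.r.t.\ the feedback edge number. Their main
algorithmic result~\cite[Theorem~3]{BlazejFFRS25} concerns the \emph{vertex
integrity}. This is the least $k$ for which there is a set $M$ of at most $k$
vertices, a \emph{modulator}, whose removal leaves components with at most $k$
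vertices each. They solve \DWRP in
\[
  k^{O(k^6)}\cdot n\cdot\log^2 n\,(\log n+\log U)
\]
time, where $n$ is the number of vertices and $U$ is the largest weight.

Their proof cuts an optimal walk into segments, separates the segments that
cover waypoints from those that only connect, bounds the number of ways to
traverse a component, and guesses two skeleton graphs on $M$. All this is then
encoded as an $N$-fold integer program, which is passed to the algorithm of
Eisenbrand et al.~\cite{EisenbrandHKKLO19}.

\subparagraph*{Our Contribution.}
We prove the theorem directly, with a better bound.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
On $n$-vertex graphs of vertex integrity $k$, \DWRP can be solved using
$k^{O(k^4)}\cdot n\log n$ arithmetic operations. If the operations are charged
per bit, the running time is $k^{O(k^4)}\cdot n\log n\,(\log n+\log U)$, where
$U$ is the largest weight.
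\end{restatable}

We view a solution as a circulation that meets one requirement for each
component of $G-M$ (its waypoints are attached to $M$) and one last requirement
($M$ is connected). Without any requirements, the zero circulation is optimal.
An exchange argument shows that a further requirement changes the optimum by at
most $k^{O(k^2)}$ in the $\ell_1$-norm. The best change of this size is found
by dynamic programming over a balanced binary tree, and only a few tables have
to be refreshed afterwards. We need no normal form for optimal walks and no
integer or linear programming. The tools are Euler's theorem on closed trails
and the pigeonhole principle.

\subparagraph*{Further Related Work.}
Several ingredients have earlier sources, although we use none of the following
results as a black box. The closest combinatorial predecessor is the algorithm
of Mannens et al.~\cite{MannensNSS21} for \textsc{Connected Flow} w.r.t.\ the
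vertex cover number, which builds on Kowalik et al.~\cite{KowalikLNSW22}. They
guess the visited vertices of the cover, relax connectivity, and search near
the relaxed optimum. To justify this, they decompose the difference of two
flows and select one closed tour for each required edge. We borrow these ideas.
In their setting the relaxation is a minimum cost flow problem, whereas larger
components leave a connectivity requirement inside each of them.

The closest algorithmic scheme is that of Hunkenschr\"oder et
al.~\cite{HunkenschroderKLV25} for separable convex integer programs. They
modify the instance one variable at a time, bound the change of the optimum,
and recover the optimum from a dynamic data structure. Our tree of tables is a
simple case of the \emph{convolution tree} used there and
in~\cite{EisenbrandHKKLO19}; sparse updates also appear in Jansen et
al.~\cite{JansenLR20}. Exchange arguments for sensitivity go back to Cook et
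al.~\cite{CookGST86}, and the use of repeated prefix sums in them follows
Eisenbrand and Weismantel~\cite{EisenbrandW20}. What we add is the chain of
relaxations and the \emph{cores} in \Cref{clm:close}. The cores let the
exchange preserve connectivity without expressing it by linear constraints.

\section{Notation, Preliminaries, and a Basic Lemma}

We write $[N]=\{1,\dots,N\}$. Input graphs may have opposite edges, but no
parallel ones. Components and vertex integrity refer to the underlying
undirected graph.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textsc{Directed Waypoint Routing Problem} (\DWRP)\\[2pt]
\emph{Input:} A directed graph $G=(V,E)$ with weights $\omega\colon E\to\N$ and
capacities $\kappa\colon E\to\N$, a nonempty set $W\subseteq V$ of waypoints,
and a budget $b$.\\[2pt]
\emph{Question:} Does some closed directed walk of weight at most $b$ visit all
of $W$ while using each edge $e$ at most $\kappa(e)$ times?
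\end{minipage}}
\end{center}
A \emph{solution} is such a walk of any weight. We will compute a cheapest one,
or find out that there is none.

\subparagraph*{Circulations.}
For $z\in\Z^E$ let $\omega(z)=\sum_e\omega(e)z_e$, and let $\partial z(v)$ be
the sum of $z$ over the edges leaving $v$ minus the sum over the edges entering
$v$. A \emph{circulation} is a vector $x\in\Z^E$ with $0\le x\le\kappa$ and
$\partial x=0$. Similarly, the \emph{imbalance} of a vertex in a directed
multigraph is its out-degree minus its in-degree. A multigraph, or a set of its
edges, is \emph{balanced} if all imbalances are zero.

\subparagraph*{Zero-Sum Subsequences.}
The next lemma is usually derived from the Steinitz lemma. A folklore
interleaving argument is enough for us.

\begin{lemma}\label{lem:zero}
Let $d,\Delta,q$ be positive integers and $R=(2\Delta+1)^{d(d+1)}$. If a
sequence of at least $qR$ vectors from $\{-\Delta,\dots,\Delta\}^d$ has sum
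zero, then it has $q$ pairwise disjoint nonempty subsequences with sum zero.
\end{lemma}

\begin{proof}
There are at most $T=(2\Delta+1)^d$ distinct vectors. If $v$ occurs $n_v$
times, give its occurrences the time stamps $1/n_v,2/n_v,\dots,1$, and sort the
whole sequence by time stamps. In a prefix ending with stamp $t$, the number of
occurrences of each $v$ differs from $tn_v$ by at most $1$. Since
$\sum_v tn_vv=0$, the sum of the prefix has $\ell_\infty$-norm at most
$T\Delta$. So the prefix sums take at most $(2T\Delta+1)^d\le R$ values.
Counting the empty one, there are more than $qR$ prefixes, and hence $q+1$ of
them have the same sum. The $q$ blocks between their ends are as required.
\end{proof}

\section{\DWRP is FPT with Respect to Vertex Integrity}

This section is devoted to the proof of \Cref{thm:main}, which we recall.

\thmmain*

\begin{proof}
A modulator $M$ is found in $k^{O(k)}n$ time by the usual branching
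(cf.~\cite{DrangeDH16}): try $k=1,2,\dots$, and as long as a connected set of
$k+1$ vertices remains, branch on which of them to delete, to depth at most
$k$. We add a waypoint to $M$ and increase $k$ by one, so $k\ge2$.

Next we guess which vertices of $M\setminus W$ an optimal walk visits. We turn
them into waypoints and delete the other vertices of $M\setminus W$. There are
at most $2^k$ guesses. Every solution for a guess solves the original instance,
and the right guess keeps an optimal one. Hence we may assume that
$\emptyset\ne M\subseteq W$.

\proofsubparagraph{A Chain of Relaxations.}
Let $C_1,\dots,C_{N-1}$ be the vertex sets of the components of $G-M$, and let
$E_i$ consist of the edges with an endpoint in $C_i$. Let $C_N=\emptyset$, and
let $E_N$ consist of the edges inside $M$. The sets $E_1,\dots,E_N$ partition
$E$, each has at most $3k^2$ edges, and $N\le n$.

For $x\in\Z^E$, let $G_i(x)$ be the graph on $M\cup C_i$ formed by the edges
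$e\in E_i$ with $x_e>0$, ignoring their directions. We say that $x$
\emph{serves} $i$ if every waypoint in $C_i$ has a path to $M$ in $G_i(x)$. Let
$L_i(x)$ be the set of pairs of vertices of $M$ that are joined by a path in
$G_i(x)$. Adding edges to $G_i(x)$ neither destroys serving nor shrinks
$L_i(x)$. Define $X_0\supseteq X_1\supseteq\dots\supseteq X_{N+1}$ by
\begin{align*}
X_j&=\{x : x\text{ is a circulation that serves every }i\le j\}
      \qquad\text{for }0\le j\le N,\\
X_{N+1}&=\{x\in X_N : \text{the graph }
      (M,\,L_1(x)\cup\dots\cup L_N(x))\text{ is connected}\}.
\end{align*}

\begin{claim}\label{clm:walk}
Every solution gives a member of $X_{N+1}$ of the same weight. Every member of
$X_{N+1}$ gives a solution of at most the same weight.
\end{claim}

\begin{claimproof}
Given a solution, let $x_e$ be the number of times it uses $e$. Then $x$ is a
circulation. Cut the walk at every visit to $M$. Each resulting subwalk has
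both ends in $M$ and stays within one set $E_i$. As the walk visits all of
$W\supseteq M$, we get $x\in X_{N+1}$.

Conversely, for $x\in X_{N+1}$ take $x_e$ copies of every edge $e$. This
multigraph is balanced, and all waypoints lie in one of its components. An
Euler tour of that component is a solution.
\end{claimproof}

\proofsubparagraph{Consecutive Optima Are Close.}
Put $R=(6k^2+1)^{k(k+1)}$ and $B=6k^4R=k^{O(k^2)}$.

\begin{claim}\label{clm:close}
Let $j\in[N+1]$ and let $x$ be a cheapest member of $X_{j-1}$. If
$X_j\ne\emptyset$, then some cheapest member $y$ of $X_j$ satisfies
$\|y-x\|_1\le B$.
\end{claim}

\begin{claimproof}
Among the cheapest members of $X_j$, choose $y$ with $\|y-x\|_1$ minimum. Let
$D$ be the directed multigraph that has $|y_e-x_e|$ \emph{copies} of every edge
$e$, directed like $e$ if $y_e>x_e$ and reversed otherwise. It has
$\|y-x\|_1$ edges and it is balanced, as $\partial(y-x)=0$.

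For $Z\subseteq E(D)$, write $\bar Z=E(D)\setminus Z$. Obtain $x^Z$ from $x$ by
moving $x_e$ one unit towards $y_e$ for each copy of $e$ in $Z$. Then $x^Z$
lies between $x$ and $y$ in every coordinate, and $x^Z+x^{\bar Z}=x+y$. If $Z$
is balanced, then so is $\bar Z$, and both $x^Z$ and $x^{\bar Z}$ are
circulations. It remains to choose $Z$ so that connectivity survives.

\smallskip\noindent\emph{Cores and pieces.}
Fix $i\in[N]$. The copies of the edges of $E_i$ form a multigraph on
$M\cup C_i$ with zero imbalance at every vertex of $C_i$. By removing first
cycles and then maximal paths, we split it into directed cycles and directed
paths with both ends in $M$. Each of them has at most $2k$ edges. For every
$e\in E_i$ with $x_e\ne y_e$, select one of these paths or cycles that contains
a copy of $e$. The \emph{core} $K_i$ is the union of the edge sets of the
selected ones. For every $Z\subseteq E(D)$ we have
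\begin{equation}\label{eq:core}
K_i\subseteq Z\ \Rightarrow\ G_i(x^Z)\supseteq G_i(y),
\qquad\quad
K_i\cap Z=\emptyset\ \Rightarrow\ G_i(x^Z)\supseteq G_i(x).
\end{equation}
Indeed, let $K_i\subseteq Z$, $e\in E_i$, and $y_e>0$. If $x_e\ge y_e$, then
$x^Z_e\ge y_e>0$. Otherwise $Z$ contains a copy of $e$, so $x^Z_e>x_e\ge0$. The
second implication is the first one with $x,y$ swapped and $Z,\bar Z$ swapped.

The \emph{pieces} are the nonempty cores and the paths and cycles that were not
selected, over all $i$. They partition $E(D)$. A piece consists of at most
$3k^2$ paths and cycles. So it has at most $6k^3$ edges, and its imbalance is
zero outside $M$ and at most $3k^2$ in absolute value on $M$. If there are
fewer than $kR$ pieces, then $\|y-x\|_1\le 6k^3\cdot kR=B$ and we are done.
Suppose that there are at least $kR$ of them.

\smallskip\noindent\emph{The exchange.}
We pick a set $S$ of at most $k-1$ indices on which $y$ meets the new
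requirement. If $j\le N$, let $S=\{j\}$. If $j=N+1$, choose $S$ so that
$\bigcup_{i\in S}L_i(y)$ contains a spanning tree on $M$.

The imbalance vectors of the pieces sum to zero. By \Cref{lem:zero} with
$d=q=k$ and $\Delta=3k^2$, there are $k$ disjoint nonempty families of pieces,
each with a balanced union. One of these families contains no core $K_i$ with
$i\in S$. Let $Z$ be its union.

Every core lies entirely in $Z$ or entirely in $\bar Z$. So, by
\eqref{eq:core}, each of $G_i(x^Z)$ and $G_i(x^{\bar Z})$ contains $G_i(x)$ or
$G_i(y)$. Both $x$ and $y$ serve every $i<j$, and therefore
$x^Z,x^{\bar Z}\in X_{j-1}$. For $i\in S$ we have $K_i\subseteq\bar Z$ and thus
$G_i(x^{\bar Z})\supseteq G_i(y)$. Hence even $x^{\bar Z}\in X_j$.

The choice of $x$ gives $\omega(x^Z)\ge\omega(x)$, and so
$\omega(x^{\bar Z})=\omega(x)+\omega(y)-\omega(x^Z)\le\omega(y)$. But
$\|x^{\bar Z}-x\|_1=|\bar Z|<\|y-x\|_1$, which contradicts the choice of $y$.
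\end{claimproof}

\proofsubparagraph{The Algorithm.}
We start with $x=0$, a cheapest member of $X_0$. In round $j=1,\dots,N+1$ we
replace $x$ by a cheapest member of $X_j$ within $\ell_1$-distance $B$ of $x$.
By \Cref{clm:close}, this is a cheapest member of the whole set $X_j$. If there
is no candidate, then $X_j$ and $X_{N+1}$ are empty and we discard the guess.
After the last round, \Cref{clm:walk} yields an optimal solution.

Let us implement round $j$. A \emph{correction} on a set $I\subseteq[N]$ is a
vector $z\in\Z^E$ with $\|z\|_1\le B$ that is zero outside
$\bigcup_{i\in I}E_i$ and satisfies, for every $i\in I$:
\begin{itemize}
\item $0\le x+z\le\kappa$ on $E_i$, and $\partial z=0$ on $C_i$;
\item if $i\le j$, then $x+z$ serves $i$.
\end{itemize}
Its \emph{signature} is the triple
\[
 (s,\delta,L)=\Bigl(\|z\|_1,\ \partial z|_M,\
 \textstyle\bigcup_{i\in I}L_i(x+z)\Bigr).
\]
There are at most $(B+1)(2B+1)^k2^{k^2}=k^{O(k^3)}$ signatures. A \emph{table}
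for $I$ stores a cheapest correction on $I$ for each signature that occurs, as
the list of its at most $B$ nonzero entries.

The candidates in round $j$ are exactly the vectors $x+z$ where $z$ is a
correction on $[N]$ with $\delta=0$ and, if $j=N+1$, with $(M,L)$ connected. So
the round amounts to scanning a table for $[N]$.

To obtain this table, fix a binary tree of depth $O(\log n)$ with leaves
$1,\dots,N$. At every node we keep a table for the set of leaves below it. At a
leaf we try all of the at most $(2B+1)^{3k^2}=k^{O(k^4)}$ vectors. Consider an
inner node whose children have leaf sets $I'$ and $I''$. The conditions for an
index $i$, as well as the set $L_i(x+z)$, depend only on the coordinates in
$E_i$. Hence the corrections on $I'\cup I''$ are exactly the sums $z'+z''$ of
corrections on $I'$ and $I''$ whose signatures $(s',\delta',L')$ and
$(s'',\delta'',L'')$ satisfy $s'+s''\le B$. Such a sum has weight
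$\omega(z')+\omega(z'')$ and signature
$(s'+s'',\delta'+\delta'',L'\cup L'')$. It thus suffices to try all pairs of
entries from the tables of the two children. At any node, this takes
$k^{O(k^4)}$ operations.

\proofsubparagraph{Time Complexity.}
For the first round we compute all $O(n)$ tables. The table at leaf $i$ depends
only on the values of $x$ on $E_i$ and on whether $i\le j$. A round changes $x$
on at most $B$ edges and increases $j$ by one. So before the next round we
recompute only the tables of at most $B+1$ leaves and of their ancestors,
bottom-up. In total we compute $O(Bn\log n)$ tables. Moreover,
$\|x\|_1\le(n+1)B$ at all times, so the final Euler tour is found in $O(Bn)$
steps. Over all $2^k$ guesses, this makes $k^{O(k^4)}\cdot n\log n$ operations.

Additions, subtractions, and comparisons are the only arithmetic that we need.
The computed numbers have $O(k^2\log k+\log n+\log U)$ bits, and the capacities
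and the budget are merely compared with them. This gives the second bound of
the theorem.
\end{proof}

\section{Conclusions and Open Problems}

We have seen that the tractability of \DWRP w.r.t.\ vertex integrity follows
from one exchange argument and a standard dynamic program. We preferred a
self-contained proof to a small exponent. Grinberg and
Sevastyanov~\cite{GrinbergS80} showed that every zero-sum sequence in
$[-\Delta,\Delta]^d$ can be ordered so that all prefix sums lie in
$[-d\Delta,d\Delta]^d$. With this ordering, \Cref{lem:zero} holds for
$R=(2d\Delta+1)^d$. Then $B=k^{O(k)}$, and the same algorithm performs
$k^{O(k^3)}\cdot n\log n$ operations.

Two questions remain. Can the dependence on $k$ be lowered to $k^{O(k)}$, as
achieved for \textsc{Connected Flow} w.r.t.\ the vertex cover
number~\cite{MannensNSS21}? And can the factor $\log n$, which comes only from
the depth of the tree, be avoided?

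\end{document}
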